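# Identifying Shapes Using Two Jaws

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the shape identification problem, a tile set must put a border on an input shape exactly when that shape matches a target. Patitz and Summers proved that $O(K/\log K)$ tile types suffice for a broad class of $x$-monotone targets of Kolmogorov complexity $K$. We give a simpler, self-contained proof with the same hypotheses, temperature and single use of an enzyme. Moving one contact point turns the construction into a planar one that identifies an $n\times n$ square with $O(\log n/\log\log n)$ tile types.

## 1 Introduction

Living cells build intricate structures from small parts that obey only local rules of attraction. Winfree's Tile Assembly Model [14] abstracts this process into square tiles with sticky sides. In it one can build squares [2,11] and scaled shapes [13] from an optimal number of tile types. With an enzyme that destroys some of the tiles, one can also replicate shapes [1] and build them at a smaller scale [8]. Patitz and Summers [10] introduced a further task, which is to *recognize* a shape that is already present.

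**Motivation:** A recognizer must behave correctly on every junk input and in every order of assembly, so each component adds to the burden of proof. The general construction of [10] unpacks a program, simulates two Turing machines, and runs binary subtractors. It then copies and rotates data in order to close a frame, and holds the input in the frame with corner gadgets. Squares receive a separate construction with seven groups of tiles. We know of no later simplification of either.

**Statement of Results:** Our main result (Section 4) is a new proof of the Kolmogorov-complexity bound, Theorem 5 of [10]. Section 3 recovers the bounds for squares, Theorems 1–3 of [10], including planarity. The proof is simpler in four ways.

- There is no frame, and no data is rotated. Two *jaws* grip the input independently, and one recipe gives both.
- One two-row pattern of tiles does all the computing. There is no unpacking gadget.
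- The border follows from one rule for glue strengths. There are no corner gadgets.
- Squares need no construction of their own.

Since each jaw grows in only one vertical direction, two short inductions account for every two-handed attachment.

We keep a central idea of [10]: a DNA border that grows against an RNA mold and falls off unless it is complete. Zig-zag growth comes from [6,11], the bound on states from Chaitin [5], and our two-pass use of automata is Schützenberger's bimachine [12]. Directed glues are standard [3,4]. They are used in [4] to control two-handed growth at the cost of scaling; see also [9]. We prove everything we need from these sources. We do not reprove the universal square tile set or the two-enzyme variant (Theorems 4 and 6 of [10]).

## 2 Preliminaries and Notation

Section 6.1 reviews the two-handed model and the RNAse enzyme. As in [10], the temperature is $\tau=4$.

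### 2.1 The Shape Identification Problem

A *shape* is a finite connected subset of $\mathbb Z^2$, considered up to translation. Let $\mathcal C$ be the class of *hole-free* shapes, those with connected complement. An input $Y\in\mathcal C$ is given as a stable DNA assembly $\sigma_Y$, the *seed*. Every exposed side of the seed carries the same strength-1 glue $\lambda$. As in the basic formulation of [10], there is one copy of the seed.

A tile set *identifies* $X$ with respect to $\mathcal C$ if, for every $Y\in\mathcal C$, the final supertile containing the seed is unique, and is

- $\sigma_Y$ surrounded by a fully connected ring of tiles, if $Y=X$;
- $\sigma_Y$ alone, otherwise.

The least size of such a tile set is the *identification complexity* of $X$.

## 3 Planar Identification of $n\times n$ Squares

Let $S_n$ be the $n\times n$ square. Following [7], a construction is *planar* if it still works when supertiles must reach each other along unobstructed paths in the plane.

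### 3.1 $O(\log n/\log\log n)$ Unique Tile Types Suffice

**Theorem 1.** *For every $n>6$, a planar construction with $O(\log n/\log\log n)$ tile types identifies $S_n$ with respect to $\mathcal C$.*

Apart from planarity, this is a special case of Theorem 3 below. For a square, the jaws are L-shaped and can be made to grip opposite corners, which leaves a way in for every border tile. Section 6.4 has the details.

### 3.2 $\Omega(\log n/\log\log n)$ Unique Tile Types Are Almost Always Needed

**Theorem 2.** *There is an $\varepsilon>0$ such that, for large $N$ and all but $\sqrt N$ values $n\le N$, the identification complexity of $S_n$ exceeds $\varepsilon\log N/\log\log N$.*

*Proof.* We use the counting argument of [10,11]. Up to renaming glues and capping strengths at 4, there are $2^{O(k\log k)}$ tile sets with at most $k$ types. Each identifies at most one square. Take $k=\varepsilon\log N/\log\log N$. ∎

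There are infinitely many exceptions, since Theorem 3 gives $O(\log j)$ tile types for $n=2^j$. The lower bound in [10] should therefore be read as holding for almost all $n$.

## 4 Non-Planar Identification of Monotone Shapes

We use the definitions of [10]. A shape $X$ is *$x$-monotone* if each of its columns is an interval. Its *feature size* is the least $\ell_\infty$ distance between non-adjacent edges. Let $\widetilde R(X)$ be its bounding box with three rows added above and three below. A *perimeter-rectangle decomposition* partitions $\widetilde R(X)\setminus X$ into rectangles. Each must meet the perimeter of $\widetilde R(X)$ and satisfy $\text{height}\le 2^{\text{width}}+3$.

**Theorem 3.** *Let $U$ be a fixed universal Turing machine, and let $\pi$ be a program on which $U$ outputs an encoding of the shape $X$. Suppose that $X$ is $x$-monotone, has feature size at least 5, and admits a perimeter-rectangle decomposition. Then $O(|\pi|/\log|\pi|)$ tile types identify $X$ with respect to $\mathcal C$.*

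The idea is to grow an RNA mold of the south and east sides of $X$, upward and row by row. Four border tiles, the *pins*, attach to the mold unaided and together grip the input. Every other border tile that faces the input needs that contact in order to attach. A second jaw does the same for the north and west sides. Once the molds dissolve, a border tile can stay only if both of its neighbors do. Section 6.2 defines the tiles and Section 6.3 proves them correct.

## 5 Open Questions

Our pins lie at both ends of the target, so a jaw encloses part of the border when it attaches. Can this be avoided, giving a planar version of Theorem 3? We also leave open the questions of [10] about temperature 3 and arbitrary hole-free targets.

## 6 Appendix

### 6.1 The Two-Handed Model and the RNAse Enzyme

A *tile type* is a unit square, made of DNA or RNA, that cannot rotate. Each side may carry a *glue*, which has a label and a strength. Equal glues on abutting sides form a bond of that strength. An arrangement of tiles, or *supertile*, is *stable* if every cut breaks bonds of total strength at least 4.

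Single tiles, in unlimited supply, and the seed are *producible*. So is the union of two non-overlapping translates of producible supertiles whose mutual bonds total at least 4.

When no more growth is possible, the enzyme is added. It deletes the RNA tiles, and what remains splits into maximal stable supertiles. These assemble until no more growth is possible.

### 6.2 Proof of Theorem 3: The Tile Set

Let $X$ occupy columns $1,\dots,m$, and let column $x$ occupy rows $b(x),\dots,t(x)$, where $\min b=5$. The feature size guarantees that $m\ge5$ and that every edge of $X$ has length at least 4. Hence the cells at $\ell_\infty$ distance 1 from $X$ form a cycle with no other adjacencies, the *ring*. A ring cell is *convex*, *straight* or *concave* according as it shares 0, 1 or 2 sides with $X$. Consecutive corner cells are separated by at least two straight cells.

Every glue except $\lambda$ is an *arrow*: its label includes the direction in which it crosses the side of the tile. An arrow is an *input* of the tile it enters and an *output* of the tile it leaves. We count $\lambda$ as an input too, except on the pins defined below. One tile, the *start*, will have no inputs. **The inputs of every other tile will total exactly 4.**

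We describe an assembly $\beta$, the lower *blueprint*, in which no arrow points south. It consists of half the border, an RNA mold beneath it, and an RNA base beneath the mold. The upper blueprint $\beta'$ is obtained by turning $X$ through $180^\circ$, applying the same recipe with fresh arrow labels, and turning back. Our tile set consists of the types that occur in $\beta$ or $\beta'$, together with two *joints*.

```
row 14   . . . . . . . . . . . . J . .
         . . X X X X X X X X X X o # #
         . . X X X X X X X X X X o # #
         . . X X X X X X X X X X o # #
         . . X X X X X X X X X X o # #
         . . X X X X X X X X X X o # #
         . J P o o o o X X X X X o # #
         # # # # # # o X X X X X o # #
         # # # # # # o X X X X X o # #
row 5    # # # # # # o X X X X X o # #
         # # # # # # o o o P P P o # #
         # # # # # # # # # # # # # # #
         # # # # # # # # # # # # # # #
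row 1    # # # # # # # # # # # # # # #
```

*Figure 1. A schematic target (X) with the lower mold (#), border tiles (o), pins (P) and joints (J). The base and most of the margins are omitted.*

**The Border:** Border tiles are the only DNA tiles, and there is one in each ring cell. The joints occupy the convex cells $(0,b(1)-1)$ and $(m+1,t(m)+1)$. The arc strictly between them, along the south and east sides of $X$, belongs to $\beta$. Its tiles directly under columns $1,m-2,m-1,m$ of $X$ are the *pins*.

Each border tile has $\lambda$ on every side that faces $X$, and is joined to its two neighbors by *ring bonds*. In $\beta$, ring bonds are *strong* (strength 2) and point north or west, except for the following *weak* bonds (strength 1):

- both bonds of a concave tile, which point into it;
- the bond between the tiles under columns 1 and 2, which points east.

Ring bonds are labeled only by their direction, except that those entering joints have labels of their own. Thus each joint has one strong input from each blueprint.

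Finally, each tile gets a *support*, an input of whatever strength brings its total to 4. It enters a convex tile from the south and a straight tile from the side opposite $X$. This rule gives the following strengths.

| Tile | Ring inputs | $\lambda$ inputs | Support |
|---|---|---|---|
| pin or convex | 2, or none | none | 2, or 4 |
| concave | 1 + 1 | 1 + 1 | none |
| under column 2 | 2 + 1 | 1 | none |
| just west of a concave tile | none | 1 | 3 |
| any other | 2 | 1 | 1 |

The mold fills rows $1,\dots,h(x)$ of column $x$. For $0\le x\le m+1$, let $h(x)$ be the row just below the lowest ring cell of that column. Add a west *margin* of height $h(0)$ and an east margin of height $t(m)$, each $\max h$ columns wide.

Along a vertical edge, the supports of all straight tiles but the highest have the label $\mu$. Every other support comes from the top cell of a mold column, and its label names the tile that it enters. There are $O(1)$ border types.

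**Rounds:** A *word* $a_1\cdots a_\ell$ is a row of north-pointing arrows, with its first and last letters flagged. A *round* covers it with two rows of tiles, whose glues in column $i$ are as follows.

| | South input | Side input | Side output | North output |
|---|---|---|---|---|
| first row | $a_i$ | $p_{i-1}$, from the west | $p_i$, to the east | $(p_{i-1},a_i)$ |
| second row | $(p_{i-1},a_i)$ | $s_{i+1}$, from the east | $s_i$, to the west | $c_i$ |

A tile's outputs are functions of its inputs. Side glues that would cross an end of the word are omitted, and $p_0,s_{\ell+1}$ are constants. A sole input has strength 4, and two inputs have strength 2 each. The base and the mold are both built from rounds, with disjoint labels.

**The Mold:** Column $x$ takes part in $k(x)=\lfloor (h(x)-1)/2\rfloor\ge1$ rounds and then *stops*. At that point its output $c_i$ has strength 4 and names a *cap*. This is a stack of one or two tiles, joined by a strength-4 arrow specific to the cap, that reaches height $h(x)$. Its top tile carries the required supports. There are $O(1)$ possible caps. Each maximal run of columns that have not stopped forms a word for the next round.

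The end tiles in both rows of a round output $\mu$ on their outer sides, and the lower tile of a two-tile cap outputs $\mu$ on both sides. This supplies all the remaining supports.

To make the columns stop on time, we use the decomposition. A *plateau* is a maximal interval $P$ on which $h$ is constant. It is *western* if no column to its west is lower, *eastern* if no column to its east is lower, and *short* if $k<4^{|P|}$ on $P$.

**Lemma 1.** *Every plateau is western, eastern or short.*

*Proof.* The east margin is eastern. The other plateaus correspond, in order, to the south edges of $X$. An edge with columns $I$, on which $b=y$, gives a plateau $P$ of height $y-2$ and width at least $|I|-2$.

Take $x\in I$, and let $R$ be the rectangle of the decomposition that contains $(x,y-1)$. It lies below $X$ and its top row is $y-1$. If $R$ reaches the west or east side of $\widetilde R(X)$, then $P$ is western or eastern. Otherwise $R$ reaches the bottom row, which is row 2, and so has height $y-2$. If its columns all lie in $I$, then $y-2\le2^{|I|}+3$. As $|I|\ge4$, this gives
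$$k\le 2^{|I|-1}+1<4^{|I|-2}\le4^{|P|}.$$

In the remaining case $R$ has a column $x'$ adjacent to $I$, say on the west, and $b(x')>y$. The rectangle containing $(x',y)$ is blocked from the bottom by $R$, and from the top and the east by $X$. So it reaches the west side, and $P$ is western. ∎

Assign each plateau to the first of the three classes that applies. The mold grows from a word $w$ over a fixed alphabet. Each letter records its column's cap and class, whether it is at an end of its plateau, and the data for the following rules.

1. A short plateau stores $k$ in base 4, one digit per column. Each round subtracts 1, and the plateau stops on reaching 0.
2. The west margin stores a string whose $j$th bit says whether some western column has $k=j$. Among western columns with equal $k$, the westernmost is marked. Each round erases the first remaining bit. If that bit is 1, every western column with no marked western column to its east stops.
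3. Eastern columns obey the mirror image of rule 2.

Rule 2 is correct because $k$ is non-increasing along the western columns, and each of them stays in the same word as the west margin until it stops.

A round can carry out these rules. Given a word with position $i$ underlined, a fixed finite automaton can determine $c_i$. It needs only to check for zero digits, first remaining bits and marks, for position $i$ and its two neighbors (which determine the new flags). Let $p_i$ be its state after reading $a_1\cdots a_i$, and let $s_i$ be the map on states induced by $a_i\cdots a_\ell$. Then $(p_{i-1},a_i,s_{i+1})$ determines $c_i$. So the mold has $O(1)$ tile types.

**The Base:** The base writes $w$ by simulating one Turing machine.

**Lemma 2** (cf. [5])**.** *A Turing machine with a fixed alphabet and $O(|\pi|/\log|\pi|)$ states can write $\pi$ on a blank tape.*

*Proof.* Cut $\pi$ into $r=O(|\pi|/\log|\pi|)$ blocks $u_0,\dots,u_{r-1}$ of length at most $L=\lceil\frac12\log_2|\pi|\rceil$. For each string $u$ of length at most $L$, a state $[u]$ writes the first bit of $u$, moves right, and enters the state for the rest of $u$. There are $O(\sqrt{|\pi|})$ such states. The state for the empty string writes a separator, rewinds, and enters the initial state $q_0$.

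States $q_0,\dots,q_r$ scan right, counting separators. On reaching a blank, $q_j$ enters $[u_j]$ if $j<r$, while $q_r$ starts a fixed routine that removes the separators. ∎

With $O(1)$ more states we get a machine $M$ that runs $U$ on $\pi$, computes $w$ from $X$, and halts on the first cell of a one-way tape containing only $w$.

Write configurations of $M$ as words, with the state attached to the scanned letter. Taking $p_i=s_i=a_i$ lets a round perform one step. To lengthen the tape, the east tile of the second row sends a strength-4 arrow east to an *extension tile*, whose only output is a blank last letter. The start tile outputs the first letter of the initial configuration and the same eastward arrow.

Let $p_i$ also record whether $a_1$ holds the halting state. If it does, the round outputs $w$ and nothing else, and its second row is row 0. Each tile mentions at most three consecutive letters, of which at most one holds a state. So the base has $O(|\pi|/\log|\pi|)$ tile types, and so does the whole tile set.

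Let $Z$ be the bounding box of the mold and half-border, enlarged by one cell on every side. The base gets wider and taller with each step. We let $M$ idle long enough that **the base contains a translate of $Z$**. This takes $O(1)$ more states, since $Z$ is computable from $X$.

### 6.3 Proof of Theorem 3: Correctness

Statements about $\beta$ apply to $\beta'$ by symmetry.

**Lemma 3.** *Take a type from $\beta$ other than the start. If, at some cell, its arrow inputs all match the neighboring tiles of $\beta$, then $\beta$ has that type in that cell.*

*Proof.* An RNA type has no ring bond or support among its inputs. Every other arrow of $\beta$ is an input of the RNA tile at which it points. The matched arrows total 4, so they are all the inputs of that tile, and they determine it.

A support other than $\mu$ names its tile. Each remaining border type needs one of three pairs:

- $\mu$ and a strong north arrow;
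- a weak north arrow and a weak horizontal arrow;
- a weak east arrow and a strong west arrow.

These pairs meet only in the $\mu$-supported cells, the concave cells, and the cell under column 2, respectively. In the first two cases the direction of the horizontal arrow determines the type. ∎

**Growth Away from the Seed:** Call a supertile *rooted* if its types come from one blueprint and it has a tile, the *root*, with this property: every other tile is reachable from the root along bound arrows, and has only arrow inputs, all of them bound. A single joint also counts as rooted.

No arrow of $\beta$ points south, so its types cannot form a directed cycle. We can therefore list the tiles of a rooted supertile $B$, root first, with each tile after those that supply its inputs. This has three consequences.

**(a)** *If the root is placed on a blueprint tile of its type, then all of $B$ agrees with the blueprint.* Apply Lemma 3 along the list.

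**(b)** *If $B$ has more than one tile, its root is RNA, so only its pins carry $\lambda$.* The second tile needs a strength-4 output of the root, and border tiles have none.

**(c)** *If the root is not the start, $B$ has at most one pin.* This is clear if $B$ lies in one column. Otherwise, the first listed tile outside the root's column has a sole, horizontal input, so it is an extension tile. The first-row tile at the east end of that round has an input from another column. Hence the root is that tile or the one above it. These tiles and the extension tile expose only three outputs, of strength 2, pointing at different cells. So $B$ has no further tiles.

**Lemma 4.** *Every producible supertile without the seed is rooted.*

*Proof.* Single tiles are rooted. Suppose that rooted supertiles $A$ and $B$ attach. We first rule out a $\lambda$ bond between them.

- If both are single tiles, it would be their only bond.
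- If just one is single, then by (a) and (b) it lies in a cell of $X$ relative to the other. There it can bind only to pins, of which at most two are adjacent.
- If neither is single, the bond joins two pins that face each other, so $A$ and $B$ come from different blueprints. They share no arrow labels, so all four pins must meet. But their columns, $\{1,m-2,m-1,m\}$ and $\{1,2,3,m\}$, are not translates of each other.

So all the new bonds are arrows. A joint gets at most 2 from one blueprint and nothing from another joint, so $A$ and $B$ come from the same blueprint. Each new bond enters a root, since no other input is free. Bonds entering both roots would close a directed cycle. Hence they all enter one root, and as they total 4, they bind all of its inputs. The union is rooted at the other root. ∎

**Growth on the Seed:** A *jaw* is a translated part of a blueprint that contains the four pins and binds all of its own arrow inputs. It contains the entire base, since every base tile has a directed path to a pin.

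**Lemma 5.** *A producible supertile $S$ containing the seed consists of the seed, disjoint jaws, and joints. All of its inputs are bound, and every $\lambda$ on a jaw is bound to the seed.*

*Proof.* This holds for the seed. Suppose it holds for $S$, and a rooted supertile $B$ attaches. The only glues that $S$ exposes are outputs and the seed's $\lambda$. So $B$ can bind only through its pins and the inputs of its root. If the root is the start, all four pins must bind, and $B$ is a new jaw.

Otherwise all inputs of the root must bind. This is clear if $B$ has no pin. If it has one, then by (b) the root is RNA or is that pin, so its inputs have even strength. Missing one would leave a total of at most $2+1$, by (c).

If the root is a joint, we are done. If not, its arrow inputs come from jaws of its own blueprint. Each such jaw exposes outputs only into its own translate of $Z$. These translates are disjoint, because the bases are disjoint and each contains a translate of $Z$ at the same relative position. So the arrow inputs all come from one jaw. By Lemma 3 and (a), $B$ extends that jaw according to the blueprint. It adds no pin, since the jaw already has all four. ∎

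Each jaw uses four glues of the seed. With Lemma 4 and (a), this shows that only finitely many supertiles are producible. So growth ends and the enzyme is added.

**After the Enzyme:** Without its support and one of its ring bonds, a border tile is held with strength at most 3. The bound is $2$ if it is convex, $2+1$ if it is straight, and $1+1+1$ if it is concave. Hence:

> A border tile is released as a single tile unless it keeps both of its ring bonds.

A single border tile binds to another one, or to the bare seed, with strength at most 2.

*Suppose that some border tile is not released.* Following ring bonds from it, Lemma 5 gives an entire half-border, its two joints, and an entire opposite half-border in the matching position. After a translation, these tiles fill the ring of $X$, and all their $\lambda$ glues are bound to the seed.

Thus $Y$ avoids the ring and contains every cell of $X$ that shares a side with it. Since $Y$ is connected, $Y\subseteq X$. A cell of $X\setminus Y$ would lie in a hole of $Y$, so $Y=X$. Consequently, if $Y\ne X$, the seed is left bare and stays bare.

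*Now suppose that $Y=X$.* A jaw can attach only in its intended position. Its pins under columns 1 and $m$ fix the horizontal offset. Either of them then fixes the vertical offset, because columns of $X$ are intervals. So before the enzyme is added, $S$ is part of the union of $\sigma_X$, $\beta$, $\beta'$ and the joints, which are pairwise disjoint.

The pins of a blueprint, together with all tiles that have directed paths to them, have no $\lambda$ inputs. They therefore form a producible supertile, which can attach to $S$ if that jaw is absent. Once both jaws are present, any first missing tile in the order of the arrows can attach. So growth ends with the whole ring in place.

The seed and ring remain stable without the RNA. A cut that splits the seed, or separates it from the whole ring, has strength at least 4. Any other cut separates some maximal arc of the ring from the seed. It breaks two ring bonds and all $\lambda$ bonds of that arc. Every border tile has at least as many $\lambda$ glues as weak bonds, so these total at least 4.

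The ring is fully connected. It exposes only supports, which no DNA tile matches, so nothing more attaches. This proves Theorem 3. ∎

### 6.4 Proof of Theorem 1

Take $X=S_n$, in columns $1,\dots,n$ and rows $5,\dots,n+4$. It has a program of length $O(\log n)$, and a decomposition into two rectangles of height 3.

**Moving One Pin:** Use the tile at $(n+1,5)$ as a pin in place of the one under column 1. Make the bond between columns 1 and 2 an ordinary strong, westward bond, and assign supports by the same rule as before. The new pin gets a named support of strength 2 in place of $\mu$. The mold can supply it in row 5 if its letters count the first three rounds.

The inputs of each pin still have even strength, and no pin depends on a $\lambda$ input. Two other facts about the pins were used in Section 6.3, and both still hold, because two pins now touch the cell $(n,5)$, from the south and from the east.

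- The pins of $\beta$ and $\beta'$ cannot all meet, since a pin in that cell would need two $\lambda$ glues.
- A jaw attaches to $S_n$ only as intended, since that cell must be the southeast corner.

So the new tile set identifies $S_n$.

**Planarity:** Forbidding some attachments does not affect Lemmas 4 and 5, or the case $Y\ne X$. It remains to complete the ring when $Y=X$.

Each column of $\beta$ fills from the bottom up. So the smallest lower jaw can be built by lowering single tiles from the north, and it can then slide north onto the seed. It contains the base and row 1, which include every tile west of column 1 on which the lower border depends.

Consider a missing tile of $\beta$ whose inputs are ready. If its column $x$ lies between 1 and $n$, then row 4 is empty from column $x$ westward, because the border there grows westward. The tile enters along that row and moves down its column. If $x>n$, it enters from the east along row $n+5$ and moves down. The joints arrive along the same two rows, and $\beta'$ is symmetric. ∎
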